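\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Matching pointwise bounds on the high-energy tail\\
for the Landau equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At positive times, solutions of the spatially homogeneous Landau equation with hard potentials lie between two Gaussians of different widths. We determine their behavior at large velocities up to a bounded factor, without any smallness assumption. If the lowest eigenvalue of the temperature tensor is simple, the tail is a Gaussian multiplied by finitely many subleading exponentials and a power of the speed. Its leading angular profile is explicit. It has two peaks on the coldest axis, which a third moment weights differently. For radial solutions, the tail is the equilibrium Maxwellian times a power of the speed, and the exponent is proportional to the excess kurtosis at the same instant. In particular, an upper bound by a multiple of the equilibrium is not propagated, even for radial data with compact support.
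\end{abstract}

\noindent{\small\textit{Keywords:} Landau equation, Hard potentials, High-energy tails, Maximum principle}\\
{\small\textit{MSC class:} 35Q20, 82C40, 35B40, 35C20, 35B50}

\section{Introduction}

The velocity distribution $f(t,v)\geq0$ of a homogeneous gas dominated by grazing collisions obeys the Landau equation
\begin{equation}
\partial_tf=\nabla_v\cdot\int_{\R^3}k(v-w)\bigl[f(w)\nabla_vf(v)-f(v)\nabla_wf(w)\bigr]\rd w\,,
\qquad k(z)=|z|^\gamma\bigl(|z|^2I-z\otimes z\bigr).
\label{landau}
\end{equation}
We consider hard potentials, $0<\gamma\leq1$, and normalize the conserved quantities by
\begin{equation}
\int f=1\,,\qquad\int vf=0\,,\qquad\int|v|^2f=3\,.
\label{norm}
\end{equation}
The equilibrium is then $M=(2\pi)^{-3/2}\e^{-|v|^2/2}$.

The Cauchy theory is due to \citet{DV}, who proved that solutions become smooth, acquire all polynomial moments, and admit a Gaussian lower bound. Exponential convergence to $M$ in $L^1$ was shown by \citet{Ca}. As for the tail, \citet{ABL} obtained the creation of stretched exponential moments and \citet{FH} that of Gaussian moments. \citet{Sn} proved pointwise Gaussian bounds from above and below, also in the inhomogeneous case. These bounds differ by a factor $\e^{C|v|^2}$. They leave open what the tail actually is, and whether $f$ is comparable to $M$, even for radial solutions.

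Here we give upper and lower bounds that differ only by a constant. For a radial solution and any $t>0$, we show that
\[
f(t,v)\asymp|v|^{\alpha(t)}M(v)\,,\qquad
\alpha(t)=\frac{\gamma(\gamma+3)}{30}\left(\int|w|^4f(t,w)\,\rd w-15\right).
\]
Without symmetry, the structure is richer. For example, let $\gamma=1$ and suppose that the lowest eigenvalue $\tau$ of $\int v\otimes v\,f$ is simple. Then
\[
f(t,v)\asymp|v|^{\alpha_\pm}\exp\left(-\frac{|v|^2}{3-\tau}-|v|\Bigl(\sigma_1+H_\pm\bigl(v/|v|\bigr)\Bigr)\right),
\]
where $H_\pm$ are explicit algebraic functions, and the sign is the one for which $H_\pm$ is smaller. This holds uniformly in all directions if a certain third moment is below an explicit threshold. Otherwise it holds away from one arc of directions. To our knowledge, these are the first bounds for \eqref{landau} that match up to constants out of equilibrium.

The proof regards \eqref{landau} as a linear equation with given coefficients and uses the maximum principle, as do \citet{DV} and \citet{Sn}. The slowly decaying part of the coefficients is absorbed into a weight containing a power that depends on the solution. \citet{GW} used such a weight for the vorticity of a plane viscous flow. We construct ours by the WKB method at the bottom of a well, for which see \citet{HS}. The eikonal equation is that of the integrable oscillator on the sphere of \citet{Ne}, which explains why $H_\pm$ is explicit.

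\paragraph{Notation}
We write $v=r\omega$ with $r=|v|$ and $\omega\in\Sp$, and put $\Pi=I-\omega\otimes\omega$. Without a subscript, $\nabla$, $\nabla^2$ and $\Delta$ denote the gradient, Hessian and Laplacian of $\Sp$. The symbols $O$ and $o$ refer to $r\to\infty$, and are uniform for $(t,\omega)$ in compact subsets of the domain of definition. We write $F\asymp G$ if $C^{-1}G\leq F\leq CG$ for $r\geq1$, where $C$ may depend on the solution and on time.

\section{Tail for the linear problem}
\label{sec:lin}

Let $f\in C^\infty((0,\infty);\mathcal S(\R^3))$ be a nonnegative solution of \eqref{landau} and \eqref{norm}. Then $Lf=0$, where
\[
Lu=\partial_tu-(k*f):\nabla_v^2u-2(\gamma+3)\bigl(|\cdot|^\gamma*f\bigr)u\,.
\]
The matrix $k*f$ is positive definite, so $f>0$ by the strong maximum principle. In this section we construct functions $\e^{-\Phi}$ that almost solve $Lu=0$ for large $r$.

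In polar coordinates, the residual $E[\Phi]=r^{-\gamma}\e^{\Phi}L\e^{-\Phi}$ is
\begin{equation}
\begin{split}
E[\Phi]={}&-r^{-\gamma}\Phi_t+A_1\bigl(\Phi_{rr}-\Phi_r^2\bigr)
+2A_2\cdot\bigl(\partial_r(r^{-1}\nabla\Phi)-r^{-1}\Phi_r\nabla\Phi\bigr)\\
&+A_3:\bigl(\nabla^2\Phi-\nabla\Phi\otimes\nabla\Phi\bigr)+r(\tr A_3)\Phi_r-A_0\,.
\end{split}
\label{E}
\end{equation}
Here, with $\rd\mu=r^{-\gamma}|v-w|^\gamma f(t,w)\,\rd w$,
\begin{align*}
A_0&=2(\gamma+3)\int\rd\mu\,,&A_1&=\int|\Pi w|^2\rd\mu\,,\\
A_2&=\int(r-w\cdot\omega)\,\Pi w\,\rd\mu\,,&A_3&=r^{-2}\int\bigl(|v-w|^2\Pi-\Pi w\otimes\Pi w\bigr)\rd\mu\,.
\end{align*}
Uniformly in $w\in\R^3$, we have
\[
\frac{|v-w|^\gamma}{r^\gamma}=1-\frac{\gamma\,w\cdot\omega}{r}
+\frac{\gamma}{2r^2}\bigl(|w|^2+(\gamma-2)(w\cdot\omega)^2\bigr)+O\Bigl(\frac{|w|^3}{r^3}\Bigr).
\]
This is Taylor's formula for $|w|\leq r/2$, and it is trivial for $|w|\geq r/2$. We introduce the moments
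\begin{align*}
T&=\int w\otimes w\,f\,,&D(\omega)&=3-\omega\cdot T\omega\,,\\
q(\omega)&=\int(w\cdot\omega)|\Pi w|^2f\,,&
Q(\omega)&=\frac\gamma2\int\bigl(|w|^2+(\gamma-2)(w\cdot\omega)^2\bigr)|\Pi w|^2f\,.
\end{align*}
Since the mean velocity vanishes,
\begin{equation}
\begin{aligned}
A_0&=2(\gamma+3)+O(r^{-1})\,,&A_1&=D-\gamma qr^{-1}+Qr^{-2}+O(r^{-3})\,,\\
A_2&=Y_0+Y_1r^{-1}+O(r^{-2})\,,&A_3&=\Pi+Zr^{-2}+O(r^{-3})\,.
\end{aligned}
\label{coef}
\end{equation}
Here $Y_0=-(1+\gamma)\Pi T\omega$, while $Z$ depends only on $T$, and $Y_1$ only on the third moments. All these coefficients are smooth in $(t,\omega)$.

\paragraph{Anisotropic case}
Denote the eigenvalues of $T$ by $\tau\leq\tau+a^2\leq\tau+b^2$, with $0\leq a\leq b$. Let $e$, $e_1$, $e_2$ be corresponding orthonormal eigenvectors, and put $\omega_1=\omega\cdot e_1$, $\omega_2=\omega\cdot e_2$, $\omega_3=\omega\cdot e$. Then
\[
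D=\Theta-V\,,\qquad\Theta=3-\tau\in[2,3)\,,\qquad V=a^2\omega_1^2+b^2\omega_2^2\,.
\]
We work on a time interval where $a>0$, and choose $e(t)$ smooth there. Define
\begin{equation}
G_\pm=\sqrt{(a\pm b\omega_3)^2+(b^2-a^2)\omega_1^2}\,,\qquad
\Sigma_\pm=\{\omega\in\Sp:\ \omega_1=0\,,\ \pm b\omega_3\leq-a\}\,.
\label{G}
\end{equation}
The set $\Sigma_\pm$ is a closed arc centered at $\mp e$. The numbers $G_\pm$ are the distances from the point $(b\omega_3,\sqrt{b^2-a^2}\,\omega_1)$ to $(\mp a,0)$. Hence
\begin{equation}
G_\mp-G_\pm\leq2a\,,\qquad\text{with equality exactly on }\Sigma_\pm\,.
\label{tri}
\end{equation}
By Lemma~\ref{lem:transport}, $G_\pm$ is smooth in $(t,\omega)$ outside $\Sigma_\pm$, and $|\nabla G_\pm|^2=V$.

Fix a sign, write $G=G_\pm$, and start from $\Phi=(r^2-2rG)/\Theta$. The coefficient of $r^2$ in $E[\Phi]$ is
\[
\frac4\Theta-\frac{4D}{\Theta^2}-\frac{4|\nabla G|^2}{\Theta^2}=0\,.
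\]
The other terms have exponents in $\mathcal B=\{2-j-l\gamma:\ j,l=0,1,2,\dots\}$, up to an error $O(r^{-1})$ coming from \eqref{coef}. Only finitely many of these exponents are nonnegative, and we remove them in decreasing order.

Suppose that the leading remaining term is $R(t,\omega)r^\beta$, with $0<\beta<2$. We add $s(t)r^\beta+\varphi(t,\omega)r^{\beta-1}$ to $\Phi$. At every stage,
\begin{equation}
\Phi_r=\frac{2r}\Theta+o(r)\,,\qquad\nabla\Phi=-\frac{2r}\Theta\nabla G+o(r)\,.
\label{lead}
\end{equation}
By \eqref{E}, this addition therefore changes the residual by
\[
r^\beta\left[\beta s\left(\frac{4V}\Theta-2\right)+\frac4\Theta\nabla G\cdot\nabla\varphi\right]
\]
plus terms with smaller exponents in $\mathcal B$. In particular, the terms quadratic in the correction are $O(r^{2\beta-2})$. We take $s=R(t,\pm e)/(2\beta)$ and solve
\[
\frac4\Theta\nabla G\cdot\nabla\varphi=-R-\beta s\left(\frac{4V}\Theta-2\right),\qquad\varphi(t,\pm e)=0\,.
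\]
Lemma~\ref{lem:transport} applies, because the right-hand side vanishes at $\pm e$. For $\beta=0$ we add $s\log r+\varphi r^{-1}$ instead. The same computation holds with $s$ in place of $\beta s$, and the time derivative contributes only $O(r^{-\gamma}\log r)$. We obtain phases $\Phi_\pm$, smooth for $\omega\notin\Sigma_\pm$, such that
\begin{equation}
E[\Phi_\pm]=O(r^{-2\delta})\qquad\text{for some }\delta\in(0,1/2)\,.
\label{res}
\end{equation}

We now identify the terms of order at least $r$. At every stage of the construction,
\[
E[\Phi]=\Bigl\{-r^{-\gamma}\Phi_t+2r\Phi_r-D\Phi_r^2-|\nabla\Phi|^2\Bigr\}
+r\left(\frac{4\gamma q}{\Theta^2}-\frac{2\Delta G}\Theta+\frac{8\,Y_0\cdot\nabla G}{\Theta^2}\right)+o(r)\,.
\]
The expression in braces commutes with $\omega\mapsto-\omega$, which exchanges $G_+$ and $G_-$. Hence the steps with $\beta=2-l\gamma>1$ give the same $s$ for both signs. At $\pm e$ we have $G=a+b$, $\nabla G=0$ and $\Delta G=-(a+b)$. So at the step $\beta=1$,
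\[
R(t,\pm e)=\frac{4(a+b)}\Theta+\frac{2(a+b)}\Theta\pm\frac{4\gamma q(e)}{\Theta^2}\,,
\]
where the first term comes from the braces. If $1/\gamma$ is an integer, the exponents $2-l\gamma$ include $1$, and the braces add a further term that is the same for both signs. Altogether,
\begin{equation}
\begin{gathered}
\Phi_\pm=S_\pm-\alpha_\pm\log r+O(1)\,,\\
S_\pm=\frac{r^2}\Theta+\sum_{1\leq l\leq1/\gamma}\sigma_l\,r^{2-l\gamma}+rH_\pm(\omega)
+\sum_{\beta\in\mathcal B,\ 0<\beta<1}h_\beta^\pm(\omega)\,r^\beta\,,
\end{gathered}
\label{S}
\end{equation}
where
\begin{equation}
\sigma_1=\frac{\Theta'}{2(2-\gamma)\Theta^2}\,,\qquad
H_\pm=\frac{3(a+b)-2G_\pm}\Theta\pm\frac{2\gamma q(e)}{\Theta^2}\,.
\label{H}
\end{equation}
The numbers $\sigma_l$, $\alpha_\pm$ and the smooth functions $h_\beta^\pm$ at time $t$ are determined by the moments of $f$ of order at most four and finitely many of their time derivatives at $t$.

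\paragraph{Isotropic case}
Suppose instead that, on a time interval, $f$ has the same moments as $M$ up to order three. Then $\Theta=D=2$, $q=0$ and $Y_0=0$, so
\[
E[r^2/2]=2-Q+\tr Z-2(\gamma+3)+O(r^{-1})\,.
\]
For $f=M$, the left-hand side vanishes, $Q=\gamma(\gamma+3)$, and $Z$ is unchanged. Consequently
\[
E[r^2/2]=-W+O(r^{-1})\,,\qquad W=Q-\gamma(\gamma+3)\,.
\]
Let $2\alpha(t)$ be the largest eigenvalue of $\Delta+W(t,\cdot)$ on $\Sp$, and let $\phi(t,\cdot)>0$ be its normalized eigenfunction. This eigenvalue is simple, so $\alpha$ and $\phi$ are smooth in $t$. For
\begin{equation}
\Phi_0=\frac{r^2}2-\alpha\log r-\log\phi\,,
\label{iso}
\end{equation}
formula \eqref{E} gives
\[
E[\Phi_0]=2\alpha-W-\frac{\Delta\phi}\phi+O(r^{-\gamma}\log r)=O(r^{-\gamma}\log r)\,.
\]
Thus $\Phi_0$ satisfies \eqref{res}, and also \eqref{lead} with $G=0$.

\section{Tail for the nonlinear problem}

We first recall the known result, of which only the regularity is used below.

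\begin{thm}[\citealp{DV,Sn}]
\label{thm:known}
Let $f_0\geq0$ satisfy \eqref{norm}, with finite entropy and a finite moment of some order larger than two. Then \eqref{landau} has a nonnegative solution with datum $f_0$ that satisfies \eqref{norm} and belongs to $C^\infty((0,\infty);\mathcal S(\R^3))$. For every $t>0$, there are $c,C>0$ such that
\[
c\,\e^{-C|v|^2}\leq f(t,v)\leq C\e^{-c|v|^2}\,.
\]
\end{thm}

\citet{FH} extended this regularity to all weak solutions of finite energy other than Dirac masses. In the next two theorems, $f$ is any nonnegative solution of \eqref{landau} and \eqref{norm} in $C^\infty((0,\infty);\mathcal S(\R^3))$.

\begin{thm}
\label{thm:aniso}
Let $t_1>0$ be such that the lowest eigenvalue of $T(t_1)$ is simple, and orient its eigenvector so that $q(e)\leq0$. Let $S_\pm$, $\alpha_\pm$ and $H_\pm$ be given by \eqref{S} and \eqref{H} at time $t_1$.
\begin{enumerate}
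\item[(i)] If $\gamma|q(e)|<a\Theta$, then each of the two closed sets $\{H_\pm\leq H_\mp\}$ is disjoint from $\Sigma_\pm$, and uniformly for $\omega$ in this set,
\[
f(t_1,v)\asymp r^{\alpha_\pm}\e^{-S_\pm(v)}\,.
\]
\item[(ii)] If $\gamma|q(e)|\geq a\Theta$, then $f(t_1,v)\asymp r^{\alpha_+}\e^{-S_+(v)}$, uniformly for $\omega$ in any compact subset of $\Sp\setminus\Sigma_+$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm:iso}
Suppose that $f(t)$ has the same moments as $M$ up to order three, for all $t$ near $t_1>0$. Then
\[
f(t_1,v)\asymp r^{\alpha}M(v)\,,
\]
where $2\alpha$ is the largest eigenvalue of $\Delta+Q(t_1,\cdot)-\gamma(\gamma+3)$ on $\Sp$. In particular, $f(t_1)\leq CM$ for some $C$ if and only if $\alpha\leq0$, and $f(t_1)\geq cM$ for some $c>0$ if and only if $\alpha\geq0$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:iso} applies at all positive times to solutions with the symmetries of the cube. For a radial solution with $m_4=\int|w|^4f$, averaging over the sphere gives $Q=\gamma(\gamma+3)m_4/15$, and hence
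\[
\alpha=\frac{\gamma(\gamma+3)}{30}(m_4-15)\,.
\]
If the datum is radial, bounded and compactly supported with $m_4>15$, then $m_4>15$ for small times by lower semicontinuity. So $f/M$ is bounded initially and unbounded immediately afterwards.
\end{rem}

\begin{rem}
We do not treat a multiple lowest eigenvalue outside the setting of Theorem~\ref{thm:iso}, nor the arc $\Sigma_+$ in case (ii). We also do not prove that the bounded ratios above converge as $r\to\infty$.
\end{rem}

\begin{proof}[Proof of Theorems~\ref{thm:aniso} and \ref{thm:iso}]
Let $t_0<t_1$ be close to $t_1$, and let $\Phi$ be one of the phases $\Phi_\pm$, $\Phi_0$, with its function $G$. By Lemma~\ref{lem:rough},
\begin{equation}
\log f(t_0,v)+\Phi(t_0,v)=O(r^{2-\gamma})\,.
\label{init}
\end{equation}
We construct barriers that allow this error at time $t_0$ and only a bounded error at time $t_1$.

Put $\varrho=r-G(t,\omega)$. For a function $\Psi(t,\varrho)$, formulas \eqref{E}, \eqref{coef} and \eqref{lead} give
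\begin{equation}
E[\Phi-\Psi]=E[\Phi]+r^{-\gamma}\Psi_t+\bigl(2+o(1)\bigr)r\Psi_\varrho
+O\bigl(\Psi_\varrho^2+|\Psi_{\varrho\varrho}|\bigr).
\label{pert}
\end{equation}
Indeed, to leading order the radial terms contribute $(2-4V/\Theta)r\Psi_\varrho$ and the angular terms contribute $(4/\Theta)|\nabla G|^2r\Psi_\varrho$. The dependence on $\omega$ cancels because $|\nabla G|^2=V$. We choose an integer $n\geq3/\gamma$ and set
\[
\Psi=K(t_1-t)^n\varrho^{2-\gamma}-\varrho^{-\delta}\,,
\]
with $K$ so large that $\Psi(t_0,\varrho)$ dominates the error in \eqref{init} for large $r$.

We have $0<\Psi_\varrho=o(r)$ and $\Psi_{\varrho\varrho}=O(\Psi_\varrho/r)$. So the last term of \eqref{pert} is $o(r\Psi_\varrho)$. Moreover,
\[
r^{-\gamma}\Psi_t+\varrho\Psi_\varrho
\geq K\varrho^{2-\gamma}(t_1-t)^{n-1}\bigl(t_1-t-nr^{-\gamma}\bigr)+\delta\varrho^{-\delta}
\geq\delta\varrho^{-\delta}-Cr^{2-\gamma-n\gamma}\,,
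\]
since the first term is negative only when $t_1-t<nr^{-\gamma}$. Using \eqref{res}, we find that
\[
\overline u=\e^{-\Phi+\Psi}\,,\qquad\underline u=\e^{-\Phi-\Psi}
\]
satisfy, for $t_0\leq t\leq t_1$ and large $r$,
\begin{equation}
L\overline u\geq\tfrac\delta2r^{\gamma-\delta}\,\overline u\,,\qquad
L\underline u\leq-\tfrac\delta2r^{\gamma-\delta}\,\underline u\,.
\label{barrier}
\end{equation}
By \eqref{pert}, the first inequality also holds for $\e^{\kappa\varrho}\overline u$, for any fixed $\kappa\geq0$.

In the isotropic case, these barriers are defined in all directions. Fix a large $R$. By the choice of $K$ and the positivity of $f$, we have $c\underline u\leq f\leq C\overline u$ on the parabolic boundary of $[t_0,t_1]\times\{r\geq R\}$. Lemma~\ref{lem:max} extends these inequalities to $t=t_1$, where $\Psi$ is bounded. This proves Theorem~\ref{thm:iso}.

In the anisotropic case, we have barriers $\overline u_\pm$ and $\underline u_\pm$ outside $\Sigma_\pm$, and these have to be glued. At time $t_1$, put
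\[
J=H_+-H_-+\kappa=\frac2\Theta(G_--G_+)+\frac{4\gamma q(e)}{\Theta^2}+\kappa\,.
\]
In case (i) we take $\kappa=0$. By \eqref{tri}, we then have $J>0$ on $\Sigma_+$ and $J<0$ on $\Sigma_-$. In case (ii), let $\mathcal K\subset\Sp\setminus\Sigma_+$ be compact. We take $\kappa>0$ such that the constant value of $J$ on $\Sigma_+$ is positive, and so small that $J<0$ on $\mathcal K\cup\Sigma_-$.

In both cases, choose $\eta>0$ with $\pm J>3\eta$ on $\Sigma_\pm$. Let $\chi_\pm:\Sp\to[0,1]$ be smooth, equal to one on $\{\pm J\leq\eta\}$ and supported in $\{\pm J\leq2\eta\}$. If $t_0$ was taken close enough to $t_1$, then
\[
U=\chi_+\overline u_++\chi_-\e^{\kappa\varrho_-}\overline u_-\,,\qquad\varrho_\pm=r-G_\pm\,,
\]
is smooth and positive for $t_0\leq t\leq t_1$ and large $r$.

The terms of order larger than $r$ in \eqref{S} are the same for both signs, and $\Psi(t,\varrho_+)-\Psi(t,\varrho_-)=O(r^{1-\gamma})$. Therefore, on the intersection of the two supports,
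\[
\log\frac{\e^{\kappa\varrho_-}\overline u_-}{\overline u_+}=r\bigl(H_+-H_-+\kappa\bigr)(t,\omega)+o(r)\,.
\]
On the support of $\nabla\chi_\pm$, the other cutoff equals one. For $t_0$ close to $t_1$ and large $r$, the other branch is larger there by a factor at least $\e^{\eta r/2}$. The commutator $[L,\chi_\pm]$ only multiplies its own branch by $O(r^{\gamma+1})$. It is therefore absorbed by the margin of the other branch in \eqref{barrier}, and
\begin{equation}
LU\geq\tfrac\delta4r^{\gamma-\delta}U
\label{U}
\end{equation}
for large $r$. As before, Lemma~\ref{lem:max} gives $f\leq CU$. At $t=t_1$, this is the upper bound in both cases. To see this near $\{H_+=H_-\}$ in case (i), we use Lemma~\ref{lem:ridge}, which compares the two branches there.

In case (i), the same absorption shows that $\chi_+\underline u_++\chi_-\underline u_-$ is a subsolution for large $r$. Lemma~\ref{lem:max} then gives the lower bound.

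In case (ii), we use $\chi_+\underline u_+-U/2$. Since $\Psi\geq-1$, we have $\underline u_+\leq\e^2\overline u_+$. So the commutator term on the support of $\nabla\chi_+$ is absorbed by \eqref{U}, and this function is a subsolution for large $r$. By Lemma~\ref{lem:max},
\[
f\geq c\bigl(\chi_+\underline u_+-U/2\bigr).
\]
At $t=t_1$ and for $\omega\in\mathcal K$, the right-hand side equals $c\,(1/2+o(1))\e^{-\Phi_+}$.
\end{proof}

The lower-order terms of \eqref{S} can move the transition between the two branches slightly away from the cone $\{H_+=H_-\}$. The next lemma specifies how case (i) of Theorem~\ref{thm:aniso} is to be read in that transition layer.

\begin{lem}
\label{lem:ridge}
In case (i), put $g_\pm=r^{\alpha_\pm}\e^{-S_\pm}$. Then
\begin{equation}
f(t_1,v)\asymp\chi_+g_++\chi_-g_-
\label{uniform}
\end{equation}
uniformly on $\Sp$. On every compact subset of $\{H_\pm<H_\mp\}$, the right-hand side is comparable to $g_\pm$. In a neighborhood of $\{H_+=H_-\}$, it is comparable to $\max(g_+,g_-)$, and it is this larger branch that is meant there in Theorem~\ref{thm:aniso}(i) and in the introduction.
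\end{lem}

\begin{proof}
At $t=t_1$ and with $\kappa=0$, both $U$ and $\chi_+\underline u_++\chi_-\underline u_-$ are comparable to $\chi_+g_++\chi_-g_-$. The comparisons of $f$ with these two barriers did not use the present lemma, so they give \eqref{uniform}. The other statements follow from $\log(g_-/g_+)=r(H_+-H_-)+o(r)$, and from $\chi_+=\chi_-=1$ near $\{H_+=H_-\}$.
\end{proof}

\begin{lem}
\label{lem:transport}
On a time interval where $a>0$, the function $G=G_\pm$ is smooth on the open set $\mathcal O=\{(t,\omega):\omega\notin\Sigma_\pm(t)\}$. It satisfies $|\nabla G|^2=V$ and $\nabla^2G(\pm e)=-\operatorname{diag}(a,b)$. If $R\in C^\infty(\mathcal O)$ and $R(t,\pm e(t))=0$, then
\[
\nabla G\cdot\nabla\varphi=R\,,\qquad\varphi(t,\pm e(t))=0\,,
\]
has a unique solution $\varphi\in C^\infty(\mathcal O)$.
\end{lem}

\begin{proof}
By symmetry, we take the upper sign. We have
\[
G^2=a^2+b^2+2ab\,\omega_3-V\,.
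\]
The quantities $a^2+b^2$, $ab$, $e$ and $V$ are smooth in $t$, and the zeros of $G$ lie in $\Sigma_+$. So $G$ is smooth on $\mathcal O$. Expanding at $e$ gives
\[
G=a+b-\tfrac12(a\omega_1^2+b\omega_2^2)+O(|\omega-e|^4)\,.
\]
Put $X=a+b\omega_3$ and $p=b^2-a^2$, so that $G^2=X^2+p\omega_1^2$. From $\nabla\omega_i\cdot\nabla\omega_j=\delta_{ij}-\omega_i\omega_j$ we get
\[
G^2|\nabla G|^2=b^2X^2+p^2\omega_1^2-(G^2-aX)^2=G^2\bigl(p+2aX-G^2\bigr)=G^2V\,.
\]

For fixed $t$, let $F_s$ be the flow of $\nabla G_+$. Since $|\nabla G_+|=|\nabla G_-|$, the Lipschitz function $G_+-G_-$ is nondecreasing along trajectories. The conical points of $G_-$, present only if $a<b$, do not affect this: $V>0$ there, so they are crossed at isolated times. By \eqref{tri}, a forward trajectory starting outside $\Sigma_+$ stays in a compact subset of $\Sp\setminus\Sigma_+$. It thus converges to the only critical point of $G_+$ in that set, which is $e$.

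The Hessian at $e$ is negative definite. By the variational equations and induction on the order, $F_s(\omega)-e(t)$ and all its derivatives in $(t,\omega)$ decay exponentially in $s$, locally uniformly on $\mathcal O$. Hence
\[
\varphi(t,\omega)=-\int_0^\infty R\bigl(t,F_s(\omega)\bigr)\rd s
\]
is a smooth solution. Integration along the flow shows that it is the only one.
\end{proof}

\begin{lem}
\label{lem:max}
Let $0<t_0<t_1$. There is $R_0$ with the following property. Let $\mathcal D\subset[t_0,t_1]\times\{r\geq R_0\}$ be closed, and let $\Gamma$ be its boundary in $(-\infty,t_1]\times\R^3$. Suppose that $u$ is continuous on $\mathcal D$ and smooth with $Lu\leq0$ on $\mathcal D\setminus\Gamma$. If $u\leq0$ on $\Gamma$ and $\max(u,0)=o(r^{-5})$ uniformly on $\mathcal D$, then $u\leq0$ on $\mathcal D$.
\end{lem}

\begin{proof}
By \eqref{E} and \eqref{coef}, $Lr^{-5}=(4-2\gamma+o(1))r^{\gamma-5}$, which is positive for $r\geq R_0$. If $\lambda=\sup r^5u$ were positive, it would be attained at a point of $\mathcal D\setminus\Gamma$. There $u-\lambda r^{-5}$ has a maximum equal to zero, so $L(u-\lambda r^{-5})\geq0$. This contradicts $Lu\leq0$.
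\end{proof}

\begin{lem}
\label{lem:rough}
For every $t_1>0$, we have $\log f(t_1,v)=-r^2/\Theta(t_1)+O(r^{2-\gamma})$.
\end{lem}

\begin{proof}
Let $\ell\geq1$ be a Lipschitz constant of $T$ near $t_1$, and take $t_0>0$ close to $t_1$ with $0<t_1-t_0\leq1/\ell$. In this proof, $e$ is a fixed unit eigenvector for $\tau(t_1)$, which need not be simple. Put
\[
\vartheta_\pm=\Theta(t_1)\pm\ell(t_1-t)\in[1,4]\,.
\]
On $[t_0,t_1]$ we have, for some $c_0>0$,
\[
\vartheta_--3|\nabla\omega_3|^2\leq D\leq\vartheta_+\,,\qquad D\geq c_0\,.
\]
For constants $K\geq1$ and $\Lambda\geq0$, let
\[
y=\frac{Kr^{-\gamma}}{t-t_0}\,,\qquad
\Phi=\frac{r^2}{\vartheta_\pm}\mp yr^2-\Lambda r\omega_3\,,\qquad
m=\frac2{\vartheta_\pm}\mp(2-\gamma)y\,.
\]
Then $\Phi_r=rm-\Lambda\omega_3$ and $r^{-\gamma}y_t=-y^2/K$. Also $r^{-1}\leq r^{-\gamma}\leq y/K$ for $r\geq1$. Hence \eqref{E} and \eqref{coef} yield
\begin{equation}
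r^{-2}E[\Phi]=2m-Dm^2-\Lambda^2|\nabla\omega_3|^2+O\left(\frac{y+y^2}K+\frac{y^2}r\right)
\label{rough}
\end{equation}
for $t_0<t\leq t_1$, with a constant independent of $K$ and $t$.

For the upper bound, we take the upper sign, $\Lambda=0$, and the closed set
\[
\mathcal D=\{t_0<t\leq t_1\,,\ y\leq1/\vartheta_+\}\,.
\]
On $\mathcal D$ we have $r^\gamma\geq K$ and $m\geq\gamma/\vartheta_+$. Therefore
\[
2m-Dm^2\geq m(2-\vartheta_+m)=m\vartheta_+(2-\gamma)y\geq\gamma y\,.
\]
The error in \eqref{rough} is $O(y/K)$, so $\e^{-\Phi}$ is a supersolution for large $K$. Since $\Phi=0$ on $\Gamma$, Lemma~\ref{lem:max} gives $f\leq N\e^{-\Phi}$ on $\mathcal D$, where $N$ is the supremum of $f$ for $t_0\leq t\leq t_1$. At $t=t_1$, this is the upper bound.

For the lower bound, we take the lower sign, $\Lambda^2=48/c_0^2$, and $\mathcal D=[t_0,t_1]\times\{r\geq R\}$. Now $m\geq\max(y,1/2)$. If $m\geq4/c_0$, then $2m-Dm^2\leq-c_0my/2$. If $m\leq4/c_0$, then
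\[
2m-Dm^2-\Lambda^2|\nabla\omega_3|^2\leq m(2-\vartheta_-m)\leq-my\,.
\]
The error in \eqref{rough} is $O(my/K+my/R)$, so $\e^{-\Phi}$ is a subsolution for large $K$ and $R$. It extends continuously by zero to $t=t_0$. It is bounded on $r=R$, where $f$ has a positive minimum. Lemma~\ref{lem:max} gives $f\geq c\,\e^{-\Phi}$ on $\mathcal D$, which at $t=t_1$ is the lower bound.
\end{proof}

\end{document}
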